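# IDENTIFYING A SYMMETRIC TWO-COMPONENT MIXTURE FROM ITS PHASE

Claude

*Autonomous unpublished manuscript*

Consider a mixture, with unequal weights, of two translates of an unknown symmetric distribution. Bordes, Mottelet and Vandekerkhove showed that the mixture determines the weights, the locations and the symmetric distribution. We give a short proof of this theorem, without case analysis and without moment or smoothness assumptions. Near the origin, the argument of the characteristic function is a linear function plus a bounded oscillation. Its linear part, its amplitude and its initial slope give the three Euclidean parameters in turn. We also give a short proof of the consistency and convergence rate of the estimator proposed by these authors.

**1. Introduction.** A univariate mixture with $k$ components has a cumulative distribution function (c.d.f.) of the form

$$(1)\qquad G(x)=\sum_{j=1}^k\lambda_jF_j(x),\qquad x\in\mathbb R,$$

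with nonnegative weights adding up to one. Unless the $F_j$'s are restricted, they cannot be recovered from $G$. Bordes, Mottelet and Vandekerkhove [1] and, independently, Hunter, Wang and Hettmansperger [5] found that no parametric restriction is needed in the model

$$(2)\qquad G(x)=\lambda F(x-\mu_1)+(1-\lambda)F(x-\mu_2),\qquad x\in\mathbb R,$$

provided that $F$ is symmetric about zero. Our subject is the identifiability theorem for this model ([1], Theorem 2.1).

Both original proofs compare two competing representations of $G$. In [1], the comparison produces a vanishing sum of four sines. The possible coincidences among their frequencies are then enumerated, and the case in which both locations differ is left to the reader. In [5], the problem is reduced to deciding when the difference of two independent two-point variables is symmetric. The shortest way we know to finish from there is to order the locations, match the extreme atoms and compare means, with separate treatment of a zero weight. Dong and Lewbel [4] identify the parameters from low-order moments, which must then exist. Butucea and Vandekerkhove [2] construct a root-$n$ consistent Fourier estimator and rely on [1] for identifiability.

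We work with a single representation and read its parameters from the phase of its characteristic function. The ingredients are known. That symmetric noise leaves the phase unchanged is the basis of the deconvolution method of Delaigle and Hall [3], and is closely related to the contrast of [2]. Analytic continuation from a neighborhood of zero is already used in [1, 5]. That a dominant term dictates the mean rotation of an exponential sum goes back to Lagrange (see [6]). Our contribution is to combine these facts into three recovery formulae, which replace the comparison of frequencies or atoms.

Section 2 states the theorem and the formulae. Section 3 treats the estimator of [1]. Proofs are collected in Section 4, where the proof of identifiability (Section 4.2) is independent of Section 3.

**2. Identifiability.** Let $\mathcal F$ be the set of c.d.f.'s of distributions symmetric about zero, and let

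$$\mathcal P=\{\theta=(\lambda,\mu_1,\mu_2):\ 0\le\lambda<1/2,\ \mu_1\ne\mu_2\}.$$

THEOREM 2.1 ([1]). *Let $(\theta,F)$ and $(\theta',F')$ in $\mathcal P\times\mathcal F$ give the same $G$ in* (2). *Then $\lambda=\lambda'$, $\mu_2=\mu_2'$ and $F=F'$. If $\lambda>0$, then also $\mu_1=\mu_1'$.*

For $\theta\in\mathcal P$, put $r=\lambda/(1-\lambda)\in[0,1)$ and $\delta=\mu_1-\mu_2\neq0$. With $\operatorname{Arg}$ denoting the principal argument, define the *phase*

$$(3)\qquad \psi_\theta(t)=\mu_2t+\operatorname{Arg}(1+re^{i\delta t}),\qquad t\in\mathbb R.$$

We shall see that $G$ determines $\psi_\theta$, and that

$$(4)\qquad
\begin{aligned}
\mu_2&=\lim_{t\to\infty}\psi_\theta(t)/t,\\
\arcsin\frac{\lambda}{1-\lambda}&=\max_{t\in\mathbb R}\,\{\psi_\theta(t)-\mu_2t\},\\
\lambda\mu_1+(1-\lambda)\mu_2&=\frac{d\psi_\theta}{dt}(0).
\end{aligned}$$

The hypothesis $\lambda<1/2$ has a geometric meaning here: the point $1+re^{i\delta t}$ moves on a circle lying in the open right half-plane. At $\lambda=1/2$, where identifiability fails, the circle meets the origin.

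**3. Methodology and theoretical results.** Let $\hat G_n$ be the empirical c.d.f. of $n$ independent observations from (2), with true parameters $\theta_0$ and $F_0\in\mathcal F$. As in [1], take $\Theta=[0,1/2-d]\times\mathcal X$, where $0<d<1/2$ and $\mathcal X\subset\mathbb R^2$ is compact and does not meet the diagonal. We assume that $\theta_0\in\Theta$ and $\lambda_0>0$, which holds if $\theta_0$ is an interior point. Two conditions are used:

C1. $F_0$ is a Lipschitz function with no interval of constancy.

C2′. $F_0$ has a continuous derivative $f_0$.

Condition C1 is that of [1]. Condition C2′ is weaker than their C2, which requires a continuous and integrable second derivative. The constructions below are all taken from [1].

3.1. *Inversion formula.* For a bounded function $H$, write

$$A_\theta H(x)=\lambda H(x-\mu_1)+(1-\lambda)H(x-\mu_2),\qquad SH(x)=1-H(-x).$$

Since $r<1$, the operator $A_\theta$ is inverted by the Neumann series

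$$(5)\qquad A_\theta^{-1}H(x)=\frac1{1-\lambda}\sum_{k\ge0}(-r)^kH(x+\mu_2-k\delta).$$

The absolute values of the coefficients sum to $1/(1-2\lambda)$. Hence, for $\theta\in\Theta$, $A_\theta^{-1}$ multiplies the supremum norm and the total variation by at most $1/(2d)$, while $A_\theta$ increases neither.

3.2. *A contrast function.* Set

$$T_\theta=A_\theta SA_\theta^{-1},\qquad D_\theta=T_\theta G-G,\qquad K(\theta)=\int D_\theta^2\,dG.$$

Under C1 we have $SF_0=F_0$, so $D_{\theta_0}=0$.

THEOREM 3.1. (i) *Under* C1, *$K$ is bounded away from zero on $\{\theta\in\Theta:|\theta-\theta_0|\ge\varepsilon\}$ for every $\varepsilon>0$.*

(ii) *Under* C1 *and* C2′, *there is $c>0$ such that $K(\theta)\ge c|\theta-\theta_0|^2$ on $\Theta$.*

3.3. *Estimator of the Euclidean parameter.* Let $q$ be an even probability density with compact support, and let $b_n>0$ satisfy $b_n=O(n^{-1/4})$. Put

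$$\tilde G_n(x)=\int\hat G_n(x-b_ny)q(y)\,dy,\qquad K_n(\theta)=\int(T_\theta\tilde G_n-\tilde G_n)^2\,d\hat G_n.$$

The function $K_n$ is continuous by (5). The estimator $\hat\theta_n$ is any of its minimizers on $\Theta$.

THEOREM 3.2. *Under* C1, *$\hat\theta_n\to\theta_0$ almost surely. Under* C1 *and* C2′, *there is a nonrandom constant $C$ such that, for all $n$,*

$$(6)\qquad |\hat\theta_n-\theta_0|\le C\bigl(\|\hat G_n-G\|_\infty+\|\tilde G_n-G\|_\infty\bigr).$$

*Consequently $\hat\theta_n-\theta_0=O_{\rm a.s.}(n^{-1/4})$. If $f_0$ is also Lipschitz, then $\hat\theta_n-\theta_0=O_P(n^{-1/2})$.*

This contains Theorem 3.3 of [1], where the rate is $o_{\rm a.s.}(n^{-1/4+\alpha})$ for every $\alpha>0$.

**4. Proofs.**

4.1. *Notation and preliminary results.* We write $\Phi_H$ for the characteristic function of a c.d.f. $H$. For $F\in\mathcal F$, the function $\Phi_F$ is real and continuous with $\Phi_F(0)=1$, so it is positive near zero. The only other tool needed for Theorem 2.1 is the identity theorem: two real-analytic functions on $\mathbb R$ that agree near zero agree everywhere.

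4.2. *Proof of Theorem* 2.1.

*Step* 1: *$G$ determines $\psi_\theta$.* By (2),

$$\Phi_G(t)=(1-\lambda)\Phi_F(t)\cdot e^{i\mu_2t}(1+re^{i\delta t}).$$

Near zero, $(1-\lambda)\Phi_F>0$ and $|\psi_\theta|<\pi$, so $\psi_\theta=\operatorname{Arg}\Phi_G$ there. Moreover, $\psi_\theta$ is real-analytic on $\mathbb R$, because $1+re^{i\delta t}$ stays in the open right half-plane. The same holds for $\psi_{\theta'}$, and therefore $\psi_\theta=\psi_{\theta'}$ on $\mathbb R$.

*Step* 2: *the formulae* (4). The point $1+re^{i\delta t}$ describes the circle with center $1$ and radius $r$. Its argument ranges over $[-\arcsin r,\arcsin r]$, as one sees by drawing the tangents from the origin. This gives the first two formulae. The third follows by differentiating (3) at zero, which gives $\mu_2+r\delta/(1+r)=\mu_2+\lambda\delta$. Read in order, the three formulae yield

$$\mu_2=\mu_2',\qquad\lambda=\lambda',\qquad\lambda\mu_1=\lambda\mu_1'.$$

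*Step* 3: *$F=F'$.* Let $H=F-F'$. Subtracting the two representations of $G$ now gives $(1-\lambda)H(x-\mu_2)=-\lambda H(x-\mu_1)$ for all $x$. Hence $\|H\|_\infty=r\|H\|_\infty$, and $H=0$. $\square$

4.3. *Proof of Theorem* 3.1. From now on, $C$ denotes a constant independent of $\theta$, $n$ and the sample, whose value may change from line to line.

Let $\bar\theta=(\lambda,-\mu_1,-\mu_2)$. Since $A_{\bar\theta}S=SA_\theta$ and shifts commute, we have $A_{\bar\theta}T_\theta=A_\theta S$. Thus $D_\theta=A_{\bar\theta}^{-1}J_\theta$ with $J_\theta=A_\theta SG-A_{\bar\theta}G$. Explicitly,

$$(7)\qquad J_\theta(x)=1-\lambda[G(\mu_1+x)+G(\mu_1-x)]-(1-\lambda)[G(\mu_2+x)+G(\mu_2-x)].$$

Under C1 this is Lipschitz in $\theta\in\Theta$, uniformly in $x$, and $J_{\theta_0}=0$. Therefore

$$(8)\qquad \|J_\theta\|_\infty+\|D_\theta\|_\infty\le C|\theta-\theta_0|.$$

Suppose that (i) or (ii) fails. By compactness, there are $\theta_m\ne\theta_0$ in $\Theta$ with

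$$(9)\qquad \theta_m\to\theta^*\in\Theta,\qquad K(\theta_m)/|\theta_m-\theta_0|^2\to0,$$

and we can take $\theta^*\ne\theta_0$ if (i) fails. The functions $u_m=J_{\theta_m}/|\theta_m-\theta_0|$ are uniformly bounded by (8). We claim that a subsequence converges locally uniformly to a continuous function $u\not\equiv0$.

Granting the claim, (5) and dominated convergence show that, along this subsequence, $A_{\bar\theta_m}^{-1}u_m$ tends pointwise and boundedly to the continuous function $h=A_{\bar\theta^*}^{-1}u\not\equiv0$. The ratio in (9) then tends to $\int h^2\,dG$. This is positive because $G$ is strictly increasing, which contradicts (9). It remains to prove the claim.

*Case* 1: $\theta^*\ne\theta_0$. Here $u_m$ converges uniformly to $u=J_{\theta^*}/|\theta^*-\theta_0|$. The c.d.f.'s $A_{\theta^*}SG$ and $A_{\bar\theta^*}G$ have conjugate characteristic functions, with arguments $\pm(\psi_{\theta^*}-\psi_{\theta_0})$ near zero. If $J_{\theta^*}\equiv0$, these c.d.f.'s coincide. Then $\psi_{\theta^*}=\psi_{\theta_0}$ near zero, hence everywhere. Since $\lambda_0>0$, (4) gives $\theta^*=\theta_0$, which is excluded.

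*Case* 2: $\theta^*=\theta_0$. This case concerns only (ii), so (7) is continuously differentiable in $(\theta,x)$. Along a subsequence, $(\theta_m-\theta_0)/|\theta_m-\theta_0|$ tends to a unit vector $v$, and $u_m$ tends locally uniformly to the derivative $u$ of $J_\theta$ at $\theta_0$ in the direction $v$. Drop the index $0$ from the true parameters. Differentiating (7), then using (2) and the symmetry of $F$, we find

$$-u(x)=v_1[F(x+\delta)-F(x-\delta)]+2w_0f(x)+w_1[f(x+\delta)+f(x-\delta)],$$

where $w_0=\lambda^2v_2+(1-\lambda)^2v_3$ and $w_1=\lambda(1-\lambda)(v_2+v_3)$. This function is integrable, with Fourier transform

$$2\Phi_F(t)\Bigl[v_1\frac{\sin\delta t}{t}+w_0+w_1\cos\delta t\Bigr].$$

If $u\equiv0$, the bracket vanishes near zero, hence everywhere. Letting $t\to\infty$ gives $w_0=w_1=0$, and then $v_1=0$. Finally, $w_1=0$ gives $v_2=-v_3$, so that $0=w_0=(1-2\lambda)v_3$. Thus $v=0$, which is impossible. $\square$

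4.4. *Proof of Theorem* 3.2. We use the standard triangle inequality argument for minimum distance estimators (see [8]). Put $e_n=\|\hat G_n-G\|_\infty$ and $\tilde e_n=\|\tilde G_n-G\|_\infty$. By Section 3.1,

$$\|(T_\theta\tilde G_n-\tilde G_n)-D_\theta\|_\infty\le\Bigl(\frac1{2d}+1\Bigr)\tilde e_n\le\frac{\tilde e_n}d,\qquad\theta\in\Theta.$$

Since $K_n(\hat\theta_n)\le K_n(\theta_0)$ and $D_{\theta_0}=0$, the triangle inequality in $L^2(\hat G_n)$ gives

$$\Bigl(\int D_{\hat\theta_n}^2\,d\hat G_n\Bigr)^{1/2}\le K_n(\theta_0)^{1/2}+\frac{\tilde e_n}d\le\frac{2\tilde e_n}d.$$

Each $D_\theta$ is continuous, with total variation at most $1/d$. Integration by parts therefore gives

$$\Bigl|\int D_\theta^2\,d(\hat G_n-G)\Bigr|\le\frac{2e_n}{d}\|D_\theta\|_\infty.$$

Combining the last two bounds with (8), we obtain

$$(10)\qquad K(\hat\theta_n)\le C\bigl(\tilde e_n^2+e_n|\hat\theta_n-\theta_0|\bigr).$$

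The classical bounds for the empirical c.d.f. are $e_n=O_P(n^{-1/2})$ and $e_n=O_{\rm a.s.}((n^{-1}\log\log n)^{1/2})$ (see [7]). Also,

$$\tilde e_n\le e_n+\sup_x\Bigl|\int[G(x-b_ny)-G(x)]q(y)\,dy\Bigr|.$$

The last term is $O(b_n)$ under C1. It is $O(b_n^2)$ if $f_0$ is Lipschitz, because $\int yq(y)\,dy=0$.

As $\Theta$ is bounded, (10) shows that $K(\hat\theta_n)\to0$ almost surely under C1, and Theorem 3.1(i) gives consistency. If C2′ also holds, Theorem 3.1(ii) and (10) give

$$c|\hat\theta_n-\theta_0|^2\le C\bigl(\tilde e_n^2+e_n|\hat\theta_n-\theta_0|\bigr).$$

Solving this quadratic inequality yields (6), and the two rates follow from the bounds on $e_n$ and $\tilde e_n$. $\square$
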